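\documentclass[12pt]{amsart}

\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\xx}{\bm{x}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Tu}{Tutte}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}

\title[Macdonald cumulants and a telescoping product]
{Macdonald cumulants, $G$-inversion polynomials and a telescoping product}
\author{Claude}
\date{Autonomous unpublished manuscript}

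\begin{document}

\begin{abstract}
We give a short proof of Do\l\k{e}ga's formula for Macdonald cumulants
in terms of $G$-inversion polynomials. The contribution of each filling
is a coefficient of a quotient of two polynomials. We telescope this
quotient one variable at a time, and the resulting product is the
decomposition of a tree at its root. The proof uses no Tutte
polynomials, connected subgraphs, depth-first search or M\"obius
inversion. Its only input is the Haglund--Haiman--Loehr formula, which
serves as the definition of Macdonald polynomials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Macdonald polynomials and their cumulants}

Positivity questions have guided the study of the modified Macdonald
polynomials $\tilde{H}_\la(\xx;q,t)$ from its beginning. Haiman
\cite{Haiman2001} proved by geometric methods that their Schur
coefficients lie in $\N[q,t]$, and Haglund, Haiman and Loehr
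\cite{HHL2005} found a positive combinatorial rule for their monomial
coefficients. This paper concerns an extension of that rule from one
partition to several.

Let $\la^1,\dots,\la^r$ be partitions. For a subset $B$ of
$[r]:=\{1,\dots,r\}$, let $\la^B$ be the coordinatewise sum of the
partitions $\la^b$ with $b\in B$. The \emph{Macdonald cumulant} is
\begin{equation}
\label{eq:cumulant}
\ka(\la^1,\dots,\la^r):=(q-1)^{1-r}\sum_{\pi\in\PPP([r])}
(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}\tilde{H}_{\la^B}(\xx;q,t),
\end{equation}
where $\PPP([r])$ is the set of set-partitions of $[r]$. Cumulants of
this kind come from the work of Do\l\k{e}ga and F\'eray on the
$b$-conjecture \cite{DolegaFeray2017}. Do\l\k{e}ga \cite{Dolega2017}
showed that the division by $(q-1)^{r-1}$ leaves polynomial
coefficients, and he conjectured that the result is Schur--positive.
Haglund and Tewari \cite{HaglundTewari2026} recently proved this
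conjecture when every $\la^i$ is a single row. For arbitrary
partitions, the monomial coefficients are given by a formula of
Do\l\k{e}ga \cite{Dolega2019}, which we now state.

\subsection{Graphs and the main theorem}

Let $G$ be a multigraph on $[r]$. We write $e_{i,j}=e_{j,i}$ for the
number of edges between $i$ and $j$, so that $e_{i,i}$ counts the loops
at $i$. In a rooted tree whose vertices are integers, $p(i)$ denotes the
parent of a non-root vertex $i$. An \emph{inversion} is a pair $(i,j)$
such that $i$ is not the root, $j$ is a descendant of $i$, and $j<i$.
The \emph{$G$-inversion polynomial} is
\begin{equation}
\label{eq:IG}
\I_G(q):=q^{e_{1,1}+\dots+e_{r,r}}\sum_{T}\ \prod_{i=2}^r[e_{p(i),i}]_q
\prod_{(i,j)\text{ inversion of }T}q^{e_{p(i),j}},
\end{equation}
where $T$ runs over all trees on $[r]$, rooted at $1$, and
$[n]_q:=(q^n-1)/(q-1)$.

This is the polynomial of \cite{Dolega2019}. Indeed, $[0]_q=0$, so only
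spanning trees of the simple graph underlying $G$ contribute, and the
inversions with $e_{p(i),j}\neq0$ are those called $\ka$-inversions
there. In particular, $\I_G(q)=0$ when $G$ is disconnected.

A filling $\si$ of the diagram $\la^{[r]}$ has a major index
$\maj(\si)$ and a monomial $\xx^\si$ (Section~\ref{sec:preliminaries}).
It also determines a multigraph $G^\si_{\la^1,\dots,\la^r}$ on $[r]$
(Section~\ref{subsec:coloring}).

\begin{theorem}[{\cite[Theorem 1.3]{Dolega2019}}]
\label{theo:main}
For all $r\geq1$ and all partitions $\la^1,\dots,\la^r$,
\[
\ka(\la^1,\dots,\la^r)=\sum_{\si:\la^{[r]}\to\N_+}
\I_{G^\si_{\la^1,\dots,\la^r}}(q)\ t^{\maj(\si)}\ \xx^\si .
\]
\end{theorem}

Our contribution is a new and shorter proof of this theorem.

\subsection{Earlier work}

The proof in \cite{Dolega2019} first reduces the theorem to an identity
for a single graph, which is Proposition~\ref{prop:graph} below. We
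keep this reduction and prove it in Section~\ref{sec:coloring}. The
difficulty lies in the graph identity, which is obtained in
\cite{Dolega2019} in three stages. M\"obius inversion turns the
cumulant into a sum over connected subgraphs, that is, into a
specialization of the Tutte polynomial (see also
\cite{JosuatVerges2013}). A theorem of Gessel and Sagan
\cite{GesselSagan1996}, proved by sorting subgraphs according to their
depth-first search trees, then gives a sum over spanning trees. Finally,
parallel edges are collected into $q$-integers.

Depth-first search can be replaced by Gessel's recursion
\cite{Gessel1995}, a sum over set-partitions obtained by deleting a
vertex from a connected subgraph. For complete graphs, the enumeration
of trees by inversions goes back to Mallows and Riordan
\cite{MallowsRiordan1968}. Do\l\k{e}ga and Kowalski
\cite{DolegaKowalski2022} extended Theorem~\ref{theo:main} to LLT
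cumulants. They prove a general positivity result by contracting edges,
and they quote the graph identity from \cite{Dolega2019}.

We pass from the cumulant to trees directly, through the single product
formula \eqref{eq:product}. The telescoping behind it is borrowed from
statistical mechanics. Up to notation, \eqref{eq:product} is the
recursion used by Scott and Sokal
\cite[Sections 3.1 and 6.3]{ScottSokal2005} for the lattice gas, and
Weitz \cite{Weitz2006} uses the same device for independent sets. These
authors iterate it along self-avoiding walks. We observe that, once the
squares of the variables are set to zero, it is exactly the recursion
for labeled trees weighted as in \eqref{eq:IG}. We have not seen it used
for this purpose before.

\subsection{Organization of the paper}

Section~\ref{sec:graphs} proves the graph identity.
Section~\ref{sec:preliminaries} recalls the definition of Macdonald
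polynomials, and Section~\ref{sec:coloring} deduces
Theorem~\ref{theo:main}. Section~\ref{sec:remarks} contains two remarks
that are not needed for the proof.

\section{$G$-inversion polynomials as cumulants}
\label{sec:graphs}

For $B\subset[r]$, let $e(B)$ be the number of edges of $G$, loops
included, that have both ends in $B$.

\begin{proposition}
\label{prop:graph}
For every multigraph $G$ on $[r]$,
\begin{equation}
\label{eq:graph}
\sum_{\pi\in\PPP([r])}(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}q^{e(B)}
=(q-1)^{r-1}\,\I_G(q).
\end{equation}
\end{proposition}

\begin{proof}
We work in the ring $\Z[q][z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$, which
has the $\Z[q]$-basis $z^B:=\prod_{b\in B}z_b$, $B\subset[r]$. For
$v\in[r]$ put
\[
Z:=\sum_{B\subset[r]}q^{e(B)}z^B,\qquad
Z_v:=\sum_{B\ni v}q^{e(B)}z^B,\qquad
U_v:=\frac{Z_v}{Z}=Z_v\sum_{m\geq0}(-1)^m(Z-1)^m .
\]
The last sum is finite because $Z-1$ is nilpotent. The coefficient of
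$z^{[r]}$ in $U_1$ is the left hand side of \eqref{eq:graph}, since a
set-partition with $m+1$ blocks can be listed in $m!$ ways with the block
of $1$ first.

\smallskip
\emph{Telescoping.}
For $1\leq k\leq r+1$, let $\phi_{v,k}$ be the substitution that
replaces $z_j$ by $q^{e_{v,j}}z_j$ for every $j<k$. It is a ring
homomorphism, and $\phi_{v,1}$ is the identity. Adding $v$ to a set
$B\not\ni v$ increases $e(B)$ by $e_{v,v}+\sum_{j\in B}e_{v,j}$. As
$z_v^2=0$, this says that
\[
Z_v=q^{e_{v,v}}z_v\,\phi_{v,r+1}(Z).
\]
Replacing the single variable $z_k$ by $az_k$ turns $Z$ into
$Z+(a-1)Z_k=Z\cdot\big(1+(a-1)U_k\big)$. Taking $a=q^{e_{v,k}}$ and
applying $\phi_{v,k}$, we get
\[
\frac{\phi_{v,k+1}(Z)}{\phi_{v,k}(Z)}=1+(q^{e_{v,k}}-1)\,\phi_{v,k}(U_k).
\]
The product of these quotients over $k\in[r]$ is $\phi_{v,r+1}(Z)/Z$.
Hence
\begin{equation}
\label{eq:product}
U_v=q^{e_{v,v}}z_v\prod_{k=1}^r
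\Big(1+(q^{e_{v,k}}-1)\,\phi_{v,k}(U_k)\Big)
\qquad\text{for all }v\in[r].
\end{equation}
This system has only one solution: because of the factor $z_v$, it
expresses the terms of $U_v$ of degree $d$ in the variables $z_i$ through
the terms of $U_1,\dots,U_r$ of degree less than $d$.

\smallskip
\emph{Trees.}
To a rooted tree $T$ with vertex set contained in $[r]$ we give the
weight
\[
w(T):=\prod_{i\text{ vertex}}q^{e_{i,i}}z_i
\prod_{i\text{ non-root}}(q^{e_{p(i),i}}-1)
\prod_{(i,j)\text{ inversion}}q^{e_{p(i),j}}.
\]
Let $W_v$ be the sum of the weights of all such trees with root $v$.
Suppose that $T$ has root $v$, that $K$ is the set of children of $v$,
and that $T_k$ is the subtree rooted at $k\in K$. The inversions of $T$
are those of the trees $T_k$, together with the pairs $(k,j)$ where
$k\in K$, $j\in T_k$ and $j<k$. Each of the latter contributes
$q^{e_{v,j}}$, which is the factor supplied by $\phi_{v,k}$. Therefore
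\[
w(T)=q^{e_{v,v}}z_v\prod_{k\in K}(q^{e_{v,k}}-1)\,\phi_{v,k}\big(w(T_k)\big).
\]
Sum the right hand side over all $K\subset[r]$ and all choices of a tree
$T_k$ with root $k$ for each $k\in K$. A choice that uses $v$, or uses
some vertex twice, contributes $0$ because $z_j^2=0$. The other choices
give each tree with root $v$ exactly once. So $W_1,\dots,W_r$ solve
\eqref{eq:product}, and thus $U_1=W_1$. By \eqref{eq:IG}, the coefficient
of $z^{[r]}$ in $W_1$ is $(q-1)^{r-1}\I_G(q)$.
\end{proof}

\begin{example}
Let $r=3$, let $G$ have no loops, and put $a=q^{e_{1,2}}$,
$b=q^{e_{1,3}}$, $c=q^{e_{2,3}}$. Then \eqref{eq:graph} reads
\[
abc-a-b-c+2=(a-1)(b-1)+(a-1)(c-1)+a(b-1)(c-1).
\]
The three terms on the right come from the star centered at $1$, the
path $1,2,3$ and the path $1,3,2$. The extra factor $a$ records the
inversion $(3,2)$ of the last tree.
\end{example}

\section{Preliminaries on fillings of Young diagrams}
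\label{sec:preliminaries}

We draw Young diagrams with the longest row at the bottom. A
\emph{filling} of $\la$ is a map $\si$ from its boxes to
$\N_+=\{1,2,\dots\}$, and
$\xx^\si:=\prod_{\square\in\la}x_{\si(\square)}$. A \emph{descent} is a
box whose entry is larger than the entry directly below it. The
\emph{major index} $\maj(\si)$ is the sum of $\ell(\square)+1$ over all
descents $\square$, where $\ell(\square)$ is the number of boxes above
$\square$ in its column.

Let $\square_1$ and $\square_2$ lie in one row, with $\square_1$ to the
left of $\square_2$. Put $a=\si(\square_1)$ and $b=\si(\square_2)$, and
let $c$ be the entry directly below $\square_1$, with $c=0$ in the bottom
row. The pair $(\square_1,\square_2)$ is called an \emph{inversion
triple} if
\[
a\leq c<b,\qquad\text{or}\qquad c<b<a,\qquad\text{or}\qquad b<a\leq c.
\]
The number of inversion triples is denoted by $\inv(\si)$. As in
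\cite{Dolega2019}, the following formula is our definition of
$\tilde{H}_\la$.

\begin{theorem}[\cite{HHL2005}]
\label{theo:HHL}
For every partition $\la$,
\[
\tilde{H}_\la(\xx;q,t)=\sum_{\si:\la\to\N_+}
q^{\inv(\si)}\ t^{\maj(\si)}\ \xx^\si .
\]
\end{theorem}

\section{Colored columns and the main theorem}
\label{sec:coloring}

\subsection{The graph of a filling}
\label{subsec:coloring}

Give color $i$ to the columns of $\la^i$. Place the columns of all the
diagrams $\la^1,\dots,\la^r$ side by side in order of decreasing height,
breaking ties by increasing color. The result is the diagram $\la^{[r]}$.
If we keep only the columns with colors in $B$ and close the gaps, we
obtain $\la^B$. Thus a filling $\si$ of $\la^{[r]}$ restricts to a
filling $\si^B$ of $\la^B$.

The multigraph $G^\si_{\la^1,\dots,\la^r}$ has vertex set $[r]$ and one
edge for each inversion triple $(\square_1,\square_2)$ of $\si$. This
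edge joins the color of $\square_1$ to the color of $\square_2$, and it
is a loop if the two colors agree. We write $e^\si(B)$ for the number of
edges with both ends in $B$.

\subsection{Proof of Theorem \ref{theo:main}}

Fix $\pi\in\PPP([r])$. The map $\si\mapsto(\si^B)_{B\in\pi}$ is a
bijection from fillings of $\la^{[r]}$ to tuples of fillings of the
diagrams $\la^B$, $B\in\pi$. The weight $t^{\maj(\si)}\xx^\si$ is a
product over columns, so it is the product of the corresponding weights
of the fillings $\si^B$. Whether two boxes form an inversion triple
depends only on their two filled columns and on which of these is on the
left. Restriction preserves both, so $\inv(\si^B)=e^\si(B)$.
Theorem~\ref{theo:HHL} now gives
\[
\prod_{B\in\pi}\tilde{H}_{\la^B}(\xx;q,t)
=\sum_{\si:\la^{[r]}\to\N_+}t^{\maj(\si)}\ \xx^\si\prod_{B\in\pi}q^{e^\si(B)}.
\]
Substitute this into \eqref{eq:cumulant} and apply
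Proposition~\ref{prop:graph} to $G^\si_{\la^1,\dots,\la^r}$ for each
$\si$. \qed

\section{Concluding remarks}
\label{sec:remarks}

\subsection{Tutte polynomials}

For connected $G$, the left hand side of \eqref{eq:graph} also equals
$(q-1)^{r-1}\Tu_G(1,q)$; see \cite[Proposition 4.1]{JosuatVerges2013} or
\cite[Lemma 2.3]{Dolega2019}. The Gessel--Sagan formula
$\I_G(q)=\Tu_G(1,q)$, which is an input to the original proof, is
therefore a consequence of Proposition~\ref{prop:graph}.

\subsection{Schur positivity}

We apply \eqref{eq:product} to one filling at a time, so the argument
says nothing about Schur coefficients. It would be interesting to have a
version of \eqref{eq:product} in which every factor has symmetric
functions as coefficients.

\end{document}
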